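\documentclass[a4paper,11pt]{article}

\usepackage[top=3.2cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\MA}{\hat{A}}
\newcommand{\hx}{\hat{x}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\title{Transport of patterns in all six directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ascent sequences, modified ascent sequences and Fishburn permutations
  are linked by standard bijections. Cerbai and Claesson showed that
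  avoidance of any pattern is transported from Fishburn permutations to
  modified ascent sequences, and asked about the other five directions. In
  each of them we determine exactly which patterns are transported, and we
  give a finite basis for every such pattern. From modified ascent
  sequences to Fishburn permutations they are $321$ and the members of
  eight infinite families. In the other four directions there are only
  finitely many, all of length at most five. This settles both open
  problems of Cerbai and Claesson for classical patterns. We also show that
  finite sets of mesh patterns are not enough to reverse their transport
  theorem.\smallskip

  \noindent \textit{Keywords:} ascent sequence, modified ascent sequence,
  Fishburn permutation, Cayley permutation, pattern avoidance.
\end{abstract}

\section{Introduction}

In their 2010 study of $(2+2)$-free posets, Bousquet-M\'elou, Claesson,
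Dukes and Kitaev~\cite{BMCDK} constructed bijections
$$
A \xrightarrow{\ x\,\mapsto\,\hx\ } \MA \xrightarrow{\ \psi\ } F
$$
between ascent sequences, modified ascent sequences and Fishburn
permutations. We write $\varphi$ for the composition. Pattern avoidance has
since been studied on each of the three sets~\cite{CeMod,DS,GW,MS}, and one
would like to know when a result about one of them is also a result about
another.

The transport theorem of Cerbai and Claesson~\cite[Theorem~5.1]{CC} answers
this in one direction: for each permutation $\sigma$ there is an explicit
set $B(\sigma)$, the Fishburn basis, with
$F(\sigma)=\psi(\MA(B(\sigma)))$. Their two open problems ask for sets
$C(\sigma)$, $B'(y)$ and $C'(y)$ such that
$$
\varphi\bigl(A(C(\sigma))\bigr)=F(\sigma),\qquad
\psi\bigl(\MA(y)\bigr)=F(B'(y)),\qquad
\varphi\bigl(A(y)\bigr)=F(C'(y)).
$$
They also ask about the two directions between $A$ and $\MA$.

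To our knowledge, only individual cases of these questions have been
answered. Table~2 of~\cite{CC} lists $C(\sigma)$ for eleven permutations of
length at most four, and Egge~\cite{Eg} gave direct proofs for $123$ and
$3412$. Cerbai~\cite{CeBell} described $\psi(\MA(y))$ by generalized
patterns for $y=212$, $2213$ and $2321$. The transport theorem has analogues
for primitive sequences~\cite{CeMod} and for difference ascent
sequences~\cite{CCS}, but these again go from permutations to modified
sequences. As Liu, Kitaev and Zhang~\cite{LKZ} recently pointed out, it
does not directly yield classes of plain ascent sequences.

The purpose of this paper is to decide, for every pattern and every
direction, whether the required set of classical patterns exists, and to
construct it when it does. Section~\ref{sec:prelim} contains the definitions
and two basic lemmas.

In Section~\ref{sec:modtoF} we find the exact extent to which the transport
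theorem can be reversed:
\textit{The set $B'(y)$ exists if and only if $y=321$ or
$y=\alpha\oplus\id_m\oplus\beta$, where $\alpha$ is empty, $11$, $21$ or
$121$, and $\beta$ is empty or $21$.}
As a consequence we determine when the Fishburn basis can be replaced by a
single pattern. We then turn to mesh patterns. Finitely many of them suffice
whenever $y$ is a permutation, but not when $y=123452$.

In Section~\ref{sec:shared} we prove the correspondences between $A$ and $F$
listed in Table~\ref{tab:shared}, three of which appear to be new. In
Section~\ref{sec:families} we construct five families of ascent sequences,
none of which can lie inside a proper class shared by $A$ and $\MA$. This
reduces the four directions involving $A$ to short finite lists.

In Section~\ref{sec:A} we go through those lists and obtain the following.
\textit{The set $C'(y)$ exists for exactly eighteen patterns, and the same
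eighteen are transported from $A$ to $\MA$. The set $C(\sigma)$ exists for
exactly twelve permutations. Exactly nine patterns are transported from
$\MA$ to $A$.}
In particular, apart from $\sigma=1$, the eleven examples in~\cite{CC} are
the only ones of any length. No proof relies on a computer.

Section~\ref{sec:future} contains two open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and patterns}

For words $v$ and $w$ over ordered alphabets, we write $v\le w$, and say
that $w$ \emph{contains} $v$, if some subsequence of $w$ is order isomorphic
to $v$. Equalities as well as strict inequalities must be respected. A
\emph{Cayley permutation} is a word whose set of letters is $\{1,\dots,k\}$
for some $k$. Unless qualified, a \emph{pattern} is a nonempty Cayley
permutation. If $X$ is a set of words, then $X(B)$ consists of the members
of $X$ that contain no pattern in $B$.

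The empty word is $\varepsilon$, and $\id_m=12\cdots m$. Products and powers
of words denote concatenation. The direct sum $v\oplus w$ is $v$ followed by
$w$ with its letters increased by $\max(v)$. An index $p>1$ is an
\emph{ascent top} of $w$ if $w_{p-1}<w_p$, and $\asc(w)$ is the number of
ascent tops. Intervals such as $(i,j]$ are sets of indices.

\subsection{Ascent sequences}

A word $x$ of positive integers is an \emph{ascent sequence} if $x_1=1$ and
$x_{i+1}\le 2+\asc(x_1\cdots x_i)$ for all $i$. To compute $\hx$, process the
entries from left to right. At each ascent top $p$, add one to every earlier
entry whose current value is at least $x_p$. This map is a bijection from
$A$ onto the set $\MA$ of \emph{modified ascent sequences}~\cite{BMCDK}. It
preserves the set of ascent tops.

Call a word $w$ \emph{modified} if, for every $p>1$, the index $p$ is an
ascent top exactly when $w_p$ is the leftmost copy of its value. By
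\cite[Section~7]{CC}, $\MA$ is the set of modified Cayley permutations. We
identify a modified word with the member of $\MA$ order isomorphic to it.

Let $\rk_i(c)$ be the number of distinct values at most $c$ among
$\hx_1,\dots,\hx_i$. When the first $i$ entries of $x$ have been processed,
they form a Cayley permutation ending in $x_i$. Later steps preserve their
relative order. Hence
\begin{equation}\label{eq:rank}
  x_i=\rk_i(\hx_i).
\end{equation}

\begin{lemma}\label{lem:hat}
  Let $x\in A$ and $i<j$.
  \begin{enumerate}
  \item[(a)] If $\hx_i<\hx_j$, then $x_i<x_j$.
  \item[(b)] If no ascent top $p\in(i,j]$ has $x_p\le x_i$, then $x_ix_j$
    and $\hx_i\hx_j$ are order isomorphic.
  \item[(c)] If $x_j<x_i$, then $\hx_j\le\hx_h<\hx_i$ for some $h<i$.
  \item[(d)] If $h<i$ and $\hx_j\le\hx_h<\hx_i$, and no ascent top
    $p\in(i,j)$ has $\hx_p<\hx_h$, then $x_j<x_i$.
  \end{enumerate}
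\end{lemma}
\begin{proof}
  For (a), we have $x_i\le\rk_j(\hx_i)<\rk_j(\hx_j)=x_j$. In (b), the $i$th
  entry is still equal to $x_i$ after the $j$th has been processed. For (c),
  choose $h<i$ with $\rk_i(\hx_h)=x_j$. Then $\hx_h<\hx_i$, and
  $\rk_j(\hx_h)\ge x_j$ gives $\hx_h\ge\hx_j$. In (d), no new value below
  $\hx_h$ appears in $(i,j)$. Since $x_j-1$ is the number of distinct values
  smaller than $\hx_j$ among the first $j-1$ entries, we get
  $x_j\le\rk_{j-1}(\hx_h)=\rk_i(\hx_h)<x_i$.
\end{proof}

The next lemma isolates two arguments used in \cite[Section~6.1]{CC} and
\cite[Section~3]{CeBell}.

\begin{lemma}\label{lem:mod}
  Let $w$ be modified.
  \begin{enumerate}
  \item[(a)] If the least value $c$ in $w_{i+1}\cdots w_j$ is at most $w_i$,
    then $c$ occurs in $w_1\cdots w_i$.
  \item[(b)] If $i<j<k$ and $w_j<w_k\le w_i$, then $w_p>w_k$ for some
    $p\in[i,k)$.
  \end{enumerate}
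\end{lemma}
\begin{proof}
  In (a), the first copy of $c$ after position $i$ is not at an ascent top,
  so it is not the leftmost copy. In (b) we may assume $w_i=w_k$. The first
  $p>j$ with $w_p\ge w_k$ is an ascent top. Thus $w_p\ne w_i$, which gives
  $w_p>w_k$ and $p<k$.
\end{proof}

\subsection{Fishburn permutations and transport}

Given a word $w$, let $\rho=\rho(w)$ be the permutation of the same length
such that, for $i<j$,
$$
\rho_i<\rho_j\iff w_i<w_j .
$$
Thus equal letters are made decreasing, and $v\le w$ implies
$\rho(v)\le\rho(w)$. For $w\in\MA$ let $\psi(w)=\rho(w)^{-1}$. This
permutation lists the positions of the $1$s of $w$ in decreasing order, then
those of the $2$s, and so on. It is the bottom row of the Burge transpose of
$\binom{\id}{w}$, see~\cite{CC}.

A permutation $\pi$ is a \emph{Fishburn permutation} if there are no $i<j$
with $\pi_j+1=\pi_i<\pi_{i+1}$. In particular, every $231$-avoiding
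permutation is Fishburn. The map $\psi$ is a bijection from $\MA$ to the set
$F$ of Fishburn permutations~\cite{BMCDK}, and $\varphi(x)=\psi(\hx)$. Note
that $\psi(w)\ge\sigma$ if and only if $\rho(w)\ge\sigma^{-1}$. The
transport theorem of~\cite{CC} says that this happens exactly when $w$
contains a member of $B(\sigma)=\{z:\rho(z)=\sigma^{-1}\}$, where $z$ ranges
over Cayley permutations.

\begin{defin}
  Let $X$ and $Y$ be two of the sets $A$, $\MA$ and $F$, and let
  $\theta:X\to Y$ be the bijection described above. A pattern $y$, which is
  a permutation if $X=F$, is \emph{transported from $X$ to $Y$} if
  $\theta(X(y))=Y(B)$ for some set $B$ of patterns, finite or not.
\end{defin}

Since $Y(B)$ is closed downwards in $Y$, a transported pattern satisfies
\begin{equation}\label{eq:up}
  y\le x\ \text{ and }\ \theta(x)\le\theta(x')
  \quad\Longrightarrow\quad y\le x'
  \qquad(x,x'\in X).
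\end{equation}
Moreover, $X(y)\ne X$ for every $y$. Indeed, a pattern $y$ with maximum $m$
is contained in
$$
\id_m\,(m+1)\,y_1\,(m+2)\,y_2\cdots,
$$
which is an ascent sequence fixed by the hat map. For $X=F$, apply this to
$y^{-1}$.

\section{Transport of patterns from $\MA$ to $F$}\label{sec:modtoF}

\subsection{Constructing the bases}

For $\alpha=\varepsilon,\,11,\,21,\,121$, let
$\bar\alpha=\varepsilon,\,21,\,231,\,231$, respectively. Let $\tau$ be a
permutation, and let $d>c$ be the last two entries of $\tau\oplus21$. Denote
by $E(\tau)$ the set of permutations obtained from $\tau\oplus 21$ by
inserting one entry, either
\begin{enumerate}
\item[(i)] to the left of $d$, with value between $c$ and $d$; or
\item[(ii)] between the positions of $d$ and $c$, with value below $c$.
\end{enumerate}

\begin{prop}\label{prop:bases}
  Let $w\in\MA$, $\alpha\in\{\varepsilon,11,21,121\}$, $m\ge0$ and
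  $\tau=\bar\alpha\oplus\id_m$. Then
  \begin{align*}
    w\ge\alpha\oplus\id_m &\iff \rho(w)\ge\tau;\\
    w\ge\alpha\oplus\id_m\oplus21 &\iff
      \rho(w)\text{ contains a member of }E(\tau);\\
    w\ge321 &\iff \rho(w)\text{ contains }4231,\ 24531\text{ or }35142.
  \end{align*}
\end{prop}
\begin{proof}
  Write $\rho=\rho(w)$. An occurrence of $11$ in $w$ is an occurrence of
  $21$ in $\rho$, and the latter yields an occurrence of $11$ in $w$ by
  Lemma~\ref{lem:mod}(a). By the same lemma an occurrence of $21$ in $w$
  yields one of $121$. That is an occurrence of $231$ in $\rho$, and the
  last two entries of any $231$ in $\rho$ form $21$ in $w$. None of these
  steps increases the last position or the largest $w$-value of the
  occurrence. So they can be applied to the first summand of a direct sum.
  This proves the first equivalence.

  Suppose that $w\ge\alpha\oplus\id_m\oplus21$. Then an occurrence of $\tau$
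  in $\rho$ is followed by positions $p<q$ such that $w_p>w_q$ and $w_q$
  exceeds all $w$-values of the occurrence. Let $h$ be the position of the
  leftmost copy of $w_q$. If $h<p$, then $\rho_q<\rho_h<\rho_p$, and adding
  $h$, $p$, $q$ to the occurrence gives a pattern of type~(i). If $h>p$,
  then $w_{h-1}<w_h<w_p$, and adding $p$, $h-1$, $h$ gives one of type~(ii).

  Conversely, take an occurrence of a member of $E(\tau)$, with $d$ and $c$
  at positions $p$ and $q$, and the inserted entry at $h$. In type~(i) we
  have $w_q\le w_h<w_p$. In type~(ii) we have $w_h<w_q\le w_p$, and
  Lemma~\ref{lem:mod}(b) applies. In both cases an entry in $[p,q)$ exceeds
  $w_q$, so $w\ge\alpha\oplus\id_m\oplus21$.

  Now let $p<q<r$ and $w_p>w_q>w_r$. By Lemma~\ref{lem:mod}(a) we may choose
  $r$ so that $w_h=w_r$ for some $h<q$. Let $e$ be the position of the
  leftmost copy of $w_q$. If $h>\min(e,p)$, then the positions
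  $\min(e,p),h,q,r$ give $4231$ in $\rho$. If $h<e<p$, then $h,e,p,q,r$ give
  $24531$. It remains to consider $h<p<e$. Let $s=e-1$, so that $w_s<w_q$
  and $s>p$. If $w_s\ge w_r$, then $p,s,q,r$ give $4231$. Otherwise
  $h,p,s,q,r$ give $35142$.

  Conversely, let $q<r$ be the last two positions of an occurrence of one of
  these three permutations. In each case some $h<q$ has $w_r\le w_h<w_q$. An
  entry larger than $w_q$ precedes position $q$: this is immediate for
  $24531$, and follows from Lemma~\ref{lem:mod}(b) for the other two. Thus
  $w\ge321$.
\end{proof}

\subsection{The remaining patterns}

In the next two lemmas $y$ is transported from $\MA$ to $F$, and
$k=\max(y)$. By~\eqref{eq:up}, if $w$ and $w'$ are modified, $y\le w$ and
$\rho(w)\le\rho(w')$, then $y\le w'$.

\begin{lemma}\label{lem:repeat}
  Either $y$ is a permutation, or its only repeated letter is $1$, which
  occurs exactly twice, in positions $1$ and $2$ or in positions $1$ and
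  $3$.
\end{lemma}
\begin{proof}
  Choose $w\in\MA$ containing $y$. Let $n$ be its length and let
  $r_j=n+\rho(w)_j$. The words
  $$
  \prod_{j=1}^n(1\,r_j),\qquad
  \id_n\prod_{j=1}^n(r_j\,j),\qquad
  \prod_{j=1}^n(j\,r_j\,j)
  $$
  are modified and contain the permutation $\rho(w)$. Hence they all contain
  $y$. The first shows that only $1$ can be repeated in $y$. The second
  shows that it occurs at most twice, and that $y_1=1$ if it is repeated.
  The third shows that at most one letter separates the two copies.
\end{proof}

Let $z$ be the word obtained by deleting the $1$s from $y$. It is an
arrangement of $2,\dots,k$.

\begin{lemma}\label{lem:upper}
  Either $z=23\cdots k$, or $k\ge3$ and $z=2\cdots(k-2)\,k\,(k-1)$ with $k$
  and $k-1$ adjacent in $y$.
\end{lemma}
\begin{proof}
  Suppose that $a\ge2$ and that $a+1$ precedes $a$ in $y$. The word
  $$
  w=1\,1\,z_1\,1\,z_2\,1\cdots z_{k-1}\,1
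  $$
  is modified and contains $y$. Obtain $w'$ by inserting $k+1$ immediately
  before $a$, and then changing $a+1$ to $a$. The word $w'$ is modified.
  Since $a+1$ precedes $a$, the change does not affect $\rho$, and so
  $\rho(w)\le\rho(w')$. Hence $w'$ contains $y$. As $w'$ has only $k$
  distinct letters, an occurrence represents $b$ by $b$ for $b\le a$, and by
  $b+1$ for $b>a$.

  Suppose that $a$ is represented by its first copy in $w'$. Then each $b$
  with $a\le b<k$ is represented by the entry in the place that $b+1$ has in
  $w$. Consequently, if $a\le b\le k-2$ and $b+1$ precedes $b$ in $y$, then
  $b+2$ precedes $b+1$ in $y$. By induction $k$ precedes $a$ in $y$. This is
  impossible, because $k+1$ lies to the right of the first $a$ in $w'$.

  So $a$ is represented by its second copy, and $k$ by the entry just before
  it. Therefore $k$ immediately precedes $a$ in $y$. In particular there is
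  at most one such $a$, and $a+1,\dots,k$ appear in increasing order.

  It remains to exclude $a+1<k$. In $w$, delete the $1$ between $k$ and $a$.
  Obtain $u$ from the result by replacing the letter $a+1$ with
  $(a+1)\,1\,a$, and obtain $u'$ by replacing it with $a\,1\,(k+1)\,a$
  instead. Both words are modified, $y\le u$ and $\rho(u)\le\rho(u')$. So
  $u'$ contains $y$. Again there are only $k$ distinct letters, so $k-1$ and
  $k$ are represented by $k$ and $k+1$. But $k-1$ precedes $k$ in $y$,
  whereas $k+1$ precedes $k$ in $u'$.
\end{proof}

\begin{theorem}[Transport from $\MA$ to $F$]\label{thm:modtoF}
  A pattern $y$ is transported from $\MA$ to $F$ if and only if $y=321$ or
  $$
  y=\alpha\oplus\id_m\oplus\beta,\qquad
  \alpha\in\{\varepsilon,11,21,121\},\quad m\ge0,\quad
  \beta\in\{\varepsilon,21\}.
  $$
  In these cases $\psi(\MA(y))=F(B'(y))$, where $B'(y)$ consists of the
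  inverses of the permutations given for $y$ in
  Proposition~\ref{prop:bases}.
\end{theorem}
\begin{proof}
  Sufficiency is Proposition~\ref{prop:bases}. Let $y$ be transported. If
  $y$ has two $1$s, then Lemmas~\ref{lem:repeat} and~\ref{lem:upper} show
  that it has the stated form with $\alpha=11$ or $\alpha=121$. Let $y$ be a
  permutation. If $z=32$, then $y$ is $132$ or $321$. If $y$ begins with $1$
  or with $21$, it has the stated form by Lemma~\ref{lem:upper}. The only
  other possibility is $y=2\,u\,1\,v$ with $u$ nonempty, which we now
  exclude.

  Obtain $u^*$ and $v^*$ from $u$ and $v$ by replacing the factor
  $k\,(k-1)$, if present, with $(k-1)\,k\,(k-1)$. The words
  $$
  w=0\,2\,0\,1\,u^*\,1\,v^*
  \qquad\text{and}\qquad
  w'=0\,1\,0\,(k+1)\,1\,u^*\,1\,v^*
  $$
  are modified, $y\le w$ and $\rho(w)\le\rho(w')$. Hence $w'$ contains $y$.
  An occurrence cannot use $0$, since the $1$ of $y$ is preceded by at least
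  two larger letters. It therefore uses all of $1,3,4,\dots,k+1$, with $3$
  representing $2$ and $k+1$ representing $k$. But $y$ begins with $2$, while
  $k+1$ precedes every $3$ in $w'$.
\end{proof}

For example, $\psi(\MA(321))=F(4231,35142,51423)$. We can also say when the
Fishburn basis collapses to one pattern.

\begin{corollary}
  We have $F(\sigma)=\psi(\MA(y))$ for some pattern $y$ if and only if
  $\sigma$ is of the form $\id_m$, $21\oplus\id_m$ or $312\oplus\id_m$.
\end{corollary}
\begin{proof}
  Sufficiency is the first part of Proposition~\ref{prop:bases}. Conversely,
  $y$ is as in Theorem~\ref{thm:modtoF}. Replacing an initial summand $21$ by
  $121$ does not change $\MA(y)$. So we may assume that $y$ is $v$,
  $v\oplus21$ or $321$, where $v=\alpha\oplus\id_m\in\MA$ is nonempty.
  Respectively, $v$, $v\oplus121$ or $12321$ is a shortest member of $\MA$
  containing $y$, and its image under $\psi$ avoids $231$. This image
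  contains $\sigma$, so $\sigma$ is Fishburn. Hence $\psi^{-1}(\sigma)$ is
  the only shortest member of $\MA$ containing $y$. In the last two cases
  there is another one, namely $v\,(c+2)\,1\,(c+1)$ with $c=\max(v)$, or
  $13121$. Thus $y=v$ and $\sigma=\psi(v)$.
\end{proof}

\subsection{Mesh patterns}

An occurrence of a \emph{mesh pattern}~\cite{BC} is an occurrence of a
permutation in which prescribed cells of the grid through the chosen points
are empty. \emph{Bivincular patterns}~\cite{BMCDK} are the special case that
prescribes adjacencies of positions or values, to each other or to the
boundary.

\begin{theorem}\label{thm:mesh}
  If $y$ is a permutation of length $k$, then $\psi(\MA(y))=F(M)$ for a set
  $M$ of bivincular patterns of length at most $3k-2$. On the other hand, no
  finite set $M$ of mesh patterns satisfies $\psi(\MA(123452))=F(M)$.
\end{theorem}
\begin{proof}
  Let $w\in\MA$ and $\rho=\rho(w)$. Among the copies of a value, the
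  leftmost has the largest $\rho$-value. So, when $\rho_i<\rho_j$, we have
  $w_i<w_j$ if and only if there is an $h$ with $\rho_i\le\rho_h<\rho_j$ such
  that $h=1$ or $\rho_{h-1}<\rho_h$. Thus $w\ge y$ if and only if $\rho$ has
  an occurrence of $y$ with such an $h$ for each of its $k-1$ pairs of
  consecutive values. This condition involves at most $k+2(k-1)$ entries,
  through their relative order and adjacencies of positions only. Taking
  inverses gives $M$.

  For the second statement, suppose that $M$ exists, and let $N$ exceed the
  length of each of its members. The word
  $$
  w=1\,2\,3\,\Bigl(\,\prod_{j=1}^N 1\,(N+6-j)\,2\Bigr)\,4\,5\,2
  $$
  is modified and contains $123452$. So $\psi(w)$ has an occurrence of a
  member of $M$. For some $j$ it does not use the point corresponding to the
  letter $N+6-j$. Obtain $w'$ by deleting that letter and lowering every $2$
  to its right to $3/2$. Then $w'$ is modified, and $\psi(w')$ is $\psi(w)$
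  with the unused point deleted. The occurrence survives, so
  $w'\ge123452$.

  The repeated letter of an occurrence in $w'$ is $2$ or $3/2$. The three
  increasing letters between its copies are at least $3$, so they are $3$,
  $4$, $5$. But no $3/2$ precedes the $3$ and no $2$ follows the $5$, a
  contradiction.
\end{proof}

\section{Classes shared by $A$ and $F$}\label{sec:shared}

In this section we prove the correspondences in Table~\ref{tab:shared}. The
nontrivial ones above the lower rule are stated in~\cite[Table~2]{CC}, where
the case $2134$ is worked out; see also~\cite{Eg}. We prove all of them,
since the classification depends on each.

\begin{table}[ht]
$$
\begin{array}{c|c|c}
y & \Omega & \Omega^{-1}\\ \hline
1 & 1 & 1\\
12 & 12 & 12\\
123 & 123 & 123\\
11 & 21 & 21\\
112 & 213 & 213\\
1123 & 2134 & 2134\\
21\text{ or }121 & 312 & 231\\
122 & 132 & 132\\
132 & 1423 & 1342\\
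312 & 3412 & 3412\\
212\text{ or }1212 & 231\text{ or }3142 & 312\text{ or }2413\\ \hline
1223 & \{1324,1342\} & \{1324,1423\}\\
2123\text{ or }12123 & \{2314,2341\} & \{3124,4123\}\\
213\text{ or }1213 & \{3124,2341\} & \{2314,4123\}
\end{array}
$$
\caption{Patterns $y$ and sets $\Omega$ with $\varphi(A(y))=F(\Omega)$.}
\label{tab:shared}
\end{table}

A \emph{restricted growth function} is a Cayley permutation in which the
leftmost copies of $1,2,3,\dots$ appear in this order. The second part of the
next lemma goes back to Duncan and Steingr\'imsson~\cite{DS}.

\begin{lemma}\label{lem:rgf}
  Let $x\in A$. If $x$ avoids $212$, then $\hx=x$. If $x$ avoids $2123$,
  then $x$ is a restricted growth function.
\end{lemma}
\begin{proof}
  Let $s$ be the first ascent top that is not a strict left-to-right
  maximum. Consider the prefix before $s$, or all of $x$ if there is no such
  $s$. By induction, the maximum of each initial segment of this prefix is
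  one more than its number of ascents. So the prefix is a restricted growth
  function, and it is fixed by the hat map. If $s$ exists, then the value
  $x_s$ has occurred before, and $s$ ends an occurrence of $212$. If
  moreover $x$ avoids $2123$, then no later entry exceeds $x_s$.
\end{proof}

\begin{theorem}\label{thm:shared}
  In every row of Table~\ref{tab:shared} we have $\varphi(A(y))=F(\Omega)$.
\end{theorem}
\begin{proof}
  Let $x\in A$ and $\rho=\rho(\hx)$. We show that $x\ge y$ if and only if
  $\rho$ contains a member of $\Omega^{-1}$. The labels (a)--(d) refer to
  Lemma~\ref{lem:hat}.

  \smallskip\noindent\emph{The patterns $1$, $12$, $123$.}
  We show more: for $m\le3$, a suffix of $x$ contains $\id_m$ if and only if
  the corresponding suffix of $\hx$ does. For $m\le2$ this holds because the
  ascent tops agree. For $m=3$, one direction is (a). For the other, take an
  occurrence $j<k<l$ in the suffix of $x$, with $k$ maximal and then $x_j$
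  minimal. An ascent top $p\in(k,l]$ with $x_p\le x_k$ would give the
  occurrence $p-1,p,l$. An ascent top $p\in(j,k]$ with $x_p\le x_j$ would
  give the occurrence $p-1,k,l$. Both contradict our choice, so
  $\hx_j<\hx_k<\hx_l$ by~(b).

  \smallskip\noindent\emph{The patterns $11$, $112$, $1123$.}
  Let $12\cdots t$ be the longest strictly increasing prefix of $x$, and let
  $m\le3$. If $x\ge11\oplus\id_{m-1}$ or $\rho\ge21\oplus\id_{m-1}$, then
  one of $x$ and $\hx$, and hence both, contain $\id_m$ after position $t$.
  Conversely, given such an occurrence starting at $j$, replace its first
  entry by the least entry in $(t,j]$. This value also occurs among the
  first $t$ entries: in $x$ because it is at most $x_{t+1}\le t$, and in
  $\hx$ by Lemma~\ref{lem:mod}(a). So both words contain
  $11\oplus\id_{m-1}$, and $\rho\ge21\oplus\id_{m-1}$.

  \smallskip\noindent\emph{The patterns $21$, $121$.}
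  If $x$ is weakly increasing, then $\hx=x$ and $\rho$ is a direct sum of
  decreasing permutations, which avoids $231$. Otherwise the shortest prefix
  containing $21$ avoids $212$. By Lemma~\ref{lem:rgf} it is fixed by the hat
  map and contains $121$. So $\rho\ge231$.

  \smallskip\noindent\emph{The patterns $122$, $1223$.}
  The $1$s of $x$ and $\hx$ are in the same positions. Let $x^+$ and $\hx^+$
  be the words left after deleting them. By (a) and (b), these two words
  have the same ascent tops. Also, $\rho\ge1\oplus\tau$ if and only if
  $\rho(\hx^+)\ge\tau$. By the definition of an ascent sequence, the longest
  strictly increasing prefix of $x^+$ has the form $23\cdots m$.

  It follows that $x$ avoids $122$ if and only if $x^+$ is strictly
  increasing, that is, $\rho(\hx^+)$ avoids $21$. Next, $x$ avoids $1223$ if
  and only if $x^+$ avoids $112$. The first ascent of $x^+$ after the prefix
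  $23\cdots m$, if there is one, starts at a repeated value. So $x^+$ avoids
  $112$ if and only if it increases strictly and then decreases weakly. This
  says that $\rho(\hx^+)$ avoids $213$ and $312$.

  \smallskip\noindent\emph{The pattern $132$.}
  If $i<j$ and $1<x_j<x_i$, then (c) gives $h<i$ with
  $1<\hx_j\le\hx_h<\hx_i$. Such a triple $h<i<j$ exists exactly when
  $\rho\ge1342$. Conversely, take such a triple with $j$ minimal. Entries at
  ascent tops exceed $1$, so (d) applies and $1<x_j<x_i$.

  \smallskip\noindent\emph{The pattern $312$.}
  Take an occurrence $i<j<k$ in $x$ with $x_j$ minimal. Then $\hx_j<\hx_k$
  by (b), and (c) gives $h<i$ with $\hx_k\le\hx_h<\hx_i$. So $\rho\ge3412$.
  Conversely, take an occurrence $h<i<j<k$ of $3412$ in $\rho$ with $k$
  minimal. An ascent top $p\in(i,k)$ with $\hx_p<\hx_h$ would give the
  occurrence $h,i,p-1,p$. Hence $x_j<x_k<x_i$ by (a) and (d).

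  \smallskip
  For the remaining rows, call $k$ a \emph{return} of a word $w$ if
  $w_j<w_k\le w_i$ for some $i<j<k$. We need three facts.
  \begin{enumerate}
  \item[(R1)] A return of $x$ is a return of $\hx$. To see this, choose $j$
    with $x_j$ minimal and apply (a) and (b).
  \item[(R2)] If $k$ is a return of $\hx$ but not of $x$, then $x$ has a
    return $p<k$ with $x_p<x_k$. Indeed, $x_j<x_k$ by (a), so $x_i<x_k$. By
    (b) some ascent top $p\in(i,k)$ has $x_p\le x_i$, and $p$ is a return.
  \item[(R3)] If $k$ is a return of $x$ and $x_1\cdots x_{k-1}$ is a
    restricted growth function, then $k$ ends an occurrence of $1212$. Its
    first two entries are the leftmost copies of $x_j$ and $x_k$.
  \end{enumerate}

  \noindent\emph{The patterns $212$, $1212$.}
  We have $\rho\ge312$ if and only if $\hx$ has a return. By (R1) and (R2)
  this holds if and only if $x$ has one. An occurrence of $212$ ends in a
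  return, and the first return ends an occurrence of $1212$ by
  Lemma~\ref{lem:rgf} and (R3). Finally, $F(231)=F(3142)$
  by~\cite[Lemma~2.1]{Eg}; see also~\cite{GW}.

  \smallskip\noindent\emph{The patterns $2123$, $12123$.}
  Call a return \emph{covered} if some later entry is larger. Then $\rho$
  contains $3124$ or $4123$ if and only if $\hx$ has a covered return. In
  that case $x$ has one too, by (a) and (R2). Conversely, let $k$ be the last
  covered return of $x$, and let $l>k$ have $x_l>x_k$. An ascent top
  $p\in(k,l]$ with $x_p\le x_k$ would be a later covered return. So $k$ is a
  covered return of $\hx$, by (b) and (R1).

  An occurrence of $2123$ in $x$ gives a covered return. Given a covered
  return, choose $k<l$ as above but with $l$ minimal. Then
  $x_1\cdots x_{l-1}$ avoids $2123$, and $x\ge12123$ by Lemma~\ref{lem:rgf}
  and (R3).

  \smallskip\noindent\emph{The patterns $213$, $1213$.}
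  Take an occurrence $i<j<l$ of $213$ in $x$ with $l$ minimal. By
  Lemma~\ref{lem:rgf}, $x_1\cdots x_{l-1}$ is a restricted growth function,
  so $x\ge1213$. If $\hx_i<\hx_l$, then $\rho\ge2314$ by (c). Otherwise, by
  (b), there is an ascent top $p\in(i,l)$ with $x_p\le x_i$. For the last
  such $p$, (b) gives $\hx_{p-1}<\hx_p<\hx_l\le\hx_i$, so $\rho\ge4123$.

  Conversely, if $\rho\ge4123$, then $x\ge2123\ge213$ by the previous case.
  If $h<i<j<l$ is an occurrence of $2314$ in $\rho$ with $j$ minimal, then
  $x_j<x_i<x_l$ by (d) and (a).
\end{proof}

The sets $A(213)$ and $A(1223)$ were enumerated in~\cite{DS}, the set
$A(2123)$ in~\cite{MS}, and $\MA(321)$ in~\cite{CeMod}. Their formulas now
carry over to Fishburn permutations of length $n$.

\begin{corollary}
  For $n\ge1$,
  \begin{gather*}
  |F_n(2341,3124)|=|F_n(1324,1342)|=\frac{3^{n-1}+1}{2},\\
  |F_n(2314,2341)|=|F_n(4231,35142,51423)|
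  =\sum_{k=0}^{n-1}\binom{n-1}{k}\frac{1}{k+1}\binom{2k}{k}.
  \end{gather*}
\end{corollary}

\section{Five unavoidable families}\label{sec:families}

\begin{defin}
  A set $\cU\subseteq A$ is \emph{stable} if $x'\in\cU$ whenever $x\in\cU$,
  $x'\in A$, and $x\le x'$ or $\hx\le\hx'$.
\end{defin}

By~\eqref{eq:up}, each of the four remaining directions produces nonempty
stable sets:
\begin{itemize}
\item $\{x: x\ge y\}$, if $y$ is transported from $A$ to $\MA$ or to $F$;
\item $\{x:\varphi(x)\ge\sigma\}$, if $\sigma$ is transported from $F$ to $A$;
\item $\{x:\hx\ge y\}$, if $y$ is transported from $\MA$ to $A$.
\end{itemize}
Here we have used that $\hx\le\hx'$ implies $\varphi(x)\le\varphi(x')$.

The two containment relations are different enough that alternating between
them leads from any ascent sequence to a very simple one. The reason is
Equation~\eqref{eq:rank}. If many new small values are placed between the
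large entries of $\hx$, then those entries become increasing in $x$, whatever
their order in $\hx$. Table~\ref{tab:families} lists the sequences that we
shall reach. Its last column is readily checked with~\eqref{eq:rank}.

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|l}
 & x & \hx\\ \hline
U_N & \prod_j 1\,2\,(j+2) & \prod_j 1\,(N+2-j)\,(2N+2-j)\\
V_N & 1\,2\,\prod_j (j+2)\,2\,1 & V_N\\
T_N & (123)^N & \prod_j 1\,(2N+2-2j)\,(2N+3-2j)\\
W_N & 1\,2\,(321)^N & 1\,2\,\prod_j (N+3-j)\,2\,1\\
L_N & \id_N\,\prod_j (N+j)\,j & L_N
\end{array}
$$
\caption{Five families of ascent sequences. Products run over
$j=1,\dots,N$.}\label{tab:families}
\end{table}

\begin{theorem}\label{thm:families}
  Every nonempty stable set contains a member of each of the five families
  in Table~\ref{tab:families}.
\end{theorem}
\begin{proof}
  Let $\cU$ be stable and let $x\in\cU$ have length $n\ge1$.

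  \smallskip\noindent\emph{The families $U$ and $V$.}
  Since $x_j\le j$, the word $\prod_{j=1}^n1\,(x_j+1)$ is an ascent
  sequence. It contains $x$, so it lies in $\cU$. Its modified sequence is
  $\prod_j1\,r_j$, where the $r_j$ are distinct and larger than $1$. This is
  contained in the modified word
  $$
  \prod_{j=1}^n\bigl(1\,b_{j,1}\,1\,b_{j,2}\cdots1\,b_{j,n}\,1\,r_j\bigr),
  $$
  where the new letters $b_{j,i}$ decrease strictly from left to right and
  lie between $1$ and all the $r_j$. So the corresponding ascent sequence is
  in $\cU$. By~\eqref{eq:rank}, it has $2$ in place of each $b_{j,i}$, and
  $1+jn+s_j$ in place of $r_j$, for some $s_j\in[1,n]$. It therefore consists
  of $1$s, $2$s and a strictly increasing sequence of larger letters. Such a
  word is contained in $U_N$ and in $V_N$ for large $N$.

  \smallskip\noindent\emph{The families $T$ and $W$.}
  Let $U_N\in\cU$, let $c=N+2$, and consider the ascent sequence
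  $x'=(12)^N(1\,2\,c)^N$. We follow its last $3N$ entries under the hat map.
  The $1$s never change. Each $2$ is raised once by every later $2$. It thus
  stays below $c$ and is never raised by a $c$. Each $c$ is raised by every
  later ascent top. So the $2$s end as $N+1,N,\dots,2$, and the $c$s end as
  a strictly decreasing sequence of larger values. Hence
  $\hat U_N\le\hx'$ and $x'\in\cU$. As $x'$ has only three distinct letters,
  it is contained in $T_{N'}$ and in $W_{N'}$ for large $N'$.

  \smallskip\noindent\emph{The family $L$.}
  The word $\id_n\prod_{j=1}^n(n+x_j)\,j$ is an ascent sequence containing
  $x$. Its modified sequence is $\id_n\prod_jr_j\,j$, where the $r_j$ are
  distinct and larger than $n$. This is contained in the modified word
  $$
  g_1\cdots g_n\;e_1\cdots e_{n^2}
  \prod_{j=1}^n\bigl(r_j\,g_j\,b_{j,1}\cdots b_{j,n}\bigr),
  $$
  where the $r_j$ keep their relative order and lie above the other letters,
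  which are ordered by
  $$
  g_1<b_{1,1}<\dots<b_{1,n}<g_2<b_{2,1}<\dots<b_{n,n}<e_1<\dots<e_{n^2}.
  $$
  So the corresponding ascent sequence is in $\cU$. Let $K=n^2+n$.
  By~\eqref{eq:rank} this sequence begins with $\id_K$. After that, the
  letters $g_j$ and $b_{j,i}$ become $1,2,\dots,K$, in this order, and $r_j$
  becomes $K+(j-1)n+s_j$ for some $s_j\in[1,n]$. These last values exceed $K$
  and increase strictly, and each is immediately followed by one of
  $1,\dots,K$. The sequence is therefore contained in $L_K$.
\end{proof}

Note that $L_N$ is the union of two strictly increasing subsequences. Hence
it has no weakly decreasing subsequence of length three, and $\varphi(L_N)$
avoids $321$.

\section{Transport of patterns from and to $A$}\label{sec:A}

\subsection{From $A$ to $F$ and to $\MA$}

\begin{lemma}\label{lem:thirty}
  Suppose that a pattern has maximum at most $3$, at most one copy of $3$,
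  and no weakly decreasing subsequence of length three. Then it is one of the
  following thirty patterns:
  $$
  \begin{array}{l|l@{\qquad\qquad}l|l}
  1 & & 121 & 1231,\ 1213\\
  11 & & 122 & 1232,\ 1223\\
  12 & 312,\ 132,\ 123 & 212 & 2312,\ 2132,\ 2123\\
  21 & 231,\ 213 & 1122 & 11232,\ 11223\\
  112 & 1312,\ 1132,\ 1123 & 1212 & 12312,\ 12132,\ 12123
  \end{array}
  $$
\end{lemma}
\begin{proof}
  To the left of the bars are the patterns with maximum at most $2$ that
  avoid $111$, $211$ and $221$. To the right are the ways of inserting a $3$
  so that what follows it is strictly increasing.
\end{proof}

\begin{theorem}[Transport from $A$]\label{thm:fromA}
  For a pattern $y$ the following are equivalent:
  \begin{enumerate}
  \item $y$ is transported from $A$ to $F$;
  \item $y$ is transported from $A$ to $\MA$;
  \item $y$ is one of $1$, $11$, $12$, $21$, $112$, $121$, $122$, $123$,
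    $132$, $212$, $213$, $312$, $1123$, $1212$, $1213$, $1223$, $2123$,
    $12123$.
  \end{enumerate}
  In these cases one may take $C'(y)=\Omega$ from Table~\ref{tab:shared},
  and the image of $A(y)$ in $\MA$ is
  $\MA\bigl(\bigcup_{\sigma\in\Omega}B(\sigma)\bigr)$.
\end{theorem}
\begin{proof}
  The third statement implies the first by Theorem~\ref{thm:shared}. The
  first implies the second by the transport theorem of~\cite{CC}. Assume the
  second. By Theorem~\ref{thm:families}, $y$ is contained in some $T_N$, in
  some $U_N$ and in some $L_N$. These give, in order, the three hypotheses of
  Lemma~\ref{lem:thirty}.

  Twelve of the thirty patterns are not on our list. Each appears in a row
  of the following table, where it is contained in $x$ but not in $x'$. The
  underlined entries show that $\hx\le\hx'$, contrary to~\eqref{eq:up}.
  {\small
  $$
  \begin{array}{l|l|l|l|l}
  x & \hx & x' & \hx' & y\\ \hline
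  1231 & 1231 & 121242364
    & 1\underline{4}12\underline{5}23\underline{64} & 231,\ 1231\\
  12132 & 12132 & 121243
    & \underline{131}2\underline{43} & 1232,\ 2132,\ 12132\\
  12312 & 13412 & 1212125634
    & 151\underline{3}12\underline{6734} & 1312,\ 2312,\ 12312\\
  122341234 & 155671234 & 12344561234
    & \underline{1}56\underline{77891234} & 1122,\ 1132,\ 11223,\ 11232
  \end{array}
  $$}%
  This completes the proof.
\end{proof}

\subsection{From $F$ to $A$}

\begin{theorem}[Transport from $F$ to $A$]\label{thm:FtoA}
  A permutation $\sigma$ is transported from $F$ to $A$ if and only if it is
  one of
  $$
  1,\ 12,\ 21,\ 123,\ 132,\ 213,\ 231,\ 312,\ 1423,\ 2134,\ 3142,\ 3412.
  $$
  In these cases one may take $C(\sigma)=\{y\}$ from Table~\ref{tab:shared}.
\end{theorem}
\begin{proof}
  Sufficiency is Theorem~\ref{thm:shared}. Let $\sigma$ be transported, of
  length $k$. By Theorem~\ref{thm:families} it is contained in each of the
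  following, for suitable $N$:
  \begin{itemize}
  \item $\varphi(L_N)$, which avoids $321$;
  \item $\varphi(W_N)$, a concatenation of three decreasing sequences;
  \item $\varphi(V_N)$, two decreasing sequences followed by an increasing
    one;
  \item $\varphi(T_N)$, a decreasing sequence followed by the $213$-avoiding
    word $(3N-1)(3N)\cdots5\,6\,2\,3$.
  \end{itemize}
  So $\sigma$ avoids $321$ and has at most two ascents. If
  $\sigma_1\cdots\sigma_{k-1}$ had two ascents, the third item would force a
  further ascent $\sigma_{k-1}<\sigma_k$. Hence $\sigma_1\cdots\sigma_{k-1}$
  has at most one ascent, and $k\le5$. By the fourth item, the suffix of
  $\sigma$ starting at its first ascent top avoids $213$.

  For $k\le3$ we are done. Let $k=4$. If $\sigma_1>\sigma_2$, then
  $\sigma_2=1$ and $\sigma$ is $2134$, $2143$, $3124$, $3142$ or $4123$.
  Otherwise $\sigma_1<\sigma_2>\sigma_3$, the last three entries form $312$,
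  and $\sigma$ is $1423$, $2413$ or $3412$. Let $k=5$. Then
  $\sigma_1>\sigma_2<\sigma_3>\sigma_4$, and the last three entries again
  form $312$. Avoidance of $321$ gives $\sigma_2=1$ and $\sigma_3=5$, so
  $\sigma$ is $21534$, $31524$ or $41523$.

  Seven of these candidates are not on our list. In each case below we have
  $x\le x'$, as underlined, and the candidates named are contained in
  $\varphi(x)$ but not in $\varphi(x')$. This contradicts~\eqref{eq:up}.
  \begin{itemize}
  \item \emph{$2143$ and $21534$.} Take $x=11232$, with $\varphi(x)=21534$,
    and $x'=1\underline{2234}12\underline{3}$. Then $\hx'=14456123$, and
    $\varphi(x')=61783245$ avoids $2143$.
  \item \emph{$2413$, $3124$ and $31524$.} Take $x=12132$, with
    $\varphi(x)=31524$, and $x'=\underline{121}2\underline{32}$. Then
    $\hx'=141232$, and $\varphi(x')=316452$ avoids $2413$ and $3124$.
  \item \emph{$4123$ and $41523$.} Take $x=1212423635$ and
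    $x'=12\underline{121252}3\underline{4746}$. Then $\hx=1412623735$ and
    $\hx'=1715129234846$, so
    \begin{align*}
      \varphi(x)&=3,1,6,4,9,7,2,10,5,8,\\
      \varphi(x')&=5,3,1,8,6,9,12,10,4,13,2,11,7.
    \end{align*}
    The entries $9,2,10,5,8$ of $\varphi(x)$ form $41523$, while
    $\varphi(x')$ avoids $4123$.\qedhere
  \end{itemize}
\end{proof}

\subsection{From $\MA$ to $A$}

\begin{theorem}[Transport from $\MA$ to $A$]\label{thm:modtoA}
  A pattern $y$ is transported from $\MA$ to $A$ if and only if it is one of
  $$
  1,\ 11,\ 12,\ 21,\ 112,\ 121,\ 123,\ 132,\ 1123.
  $$
  The set $\MA(132)$ corresponds to $A(132,212)$. In the other eight cases
  $\MA(y)$ corresponds to $A(y)$.
\end{theorem}
\begin{proof}
  For the eight patterns other than $132$, compare the first part of
  Proposition~\ref{prop:bases} with Theorem~\ref{thm:shared}. If $x$ avoids
  $132$ and $212$, then $\hx=x$ avoids $132$. Conversely, let $\hx$ avoid
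  $132$. Its entries larger than $1$ are then weakly increasing, so every
  ascent top, being a leftmost copy, is a strict left-to-right maximum.
  Hence $x=\hx$ by~\eqref{eq:rank}. An occurrence of $212$ would have a
  larger entry before its last letter, by Lemma~\ref{lem:mod}(b), and this
  would create $132$. So $x$ avoids $212$ as well.

  Now let $y$ be transported, and apply Theorem~\ref{thm:families}. Since
  $y$ is contained in some $V_N$ and in some $\hat W_N$, its letters larger
  than $2$ are both strictly increasing and strictly decreasing. So there is
  at most one. Since $y$ is also contained in some $L_N$, it is one of the
  patterns in Lemma~\ref{lem:thirty}. Since it is contained in some
  $\hat U_N$, it has no repeated $2$.

  This leaves sixteen patterns, seven of which are not on our list. In each
  row below we have $x\le x'$, and $y$ is contained in $\hx$ but not in
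  $\hx'$:
  $$
  \begin{array}{l|l|l|l|l}
  x & \hx & x' & \hx' & y\\ \hline
  1212 & 1312 & 12132 & 12132 & 312,\ 1312\\
  11232 & 11232 & 12234123 & 14456123 & 1132\\
  121242 & 131242 & 121232 & 141232 & 213,\ 231,\ 1213\\
  121242364 & 141252364 & 121242354 & 141262354 & 1231
  \end{array}
  $$
  By~\eqref{eq:up}, none of the seven is transported.
\end{proof}

\section{Future directions}\label{sec:future}

Together with the transport theorem of~\cite{CC},
Theorems~\ref{thm:modtoF}, \ref{thm:fromA}, \ref{thm:FtoA}
and~\ref{thm:modtoA} decide the transport of a single classical pattern in
all six directions. We have not classified the sets of patterns that are
transported. Theorem~\ref{thm:families} does apply to them. For instance, if
$\Omega$ is nonempty and $F(\Omega)=\varphi(A(C))$, then each of the five
families has a member $x$ such that $\varphi(x)$ contains a pattern from
$\Omega$. But the problem does not reduce to single patterns: the set
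$\{1324,1342\}$ is transported from $F$ to $A$, although neither of its
members is.

\begin{openproblem}
  Is it decidable, for a finite set $\Omega$ of permutations, whether
  $F(\Omega)=\varphi(A(C))$ for some set $C$ of patterns? When $C$ exists,
  can it always be taken finite?
\end{openproblem}

By Theorem~\ref{thm:mesh}, finite sets of mesh patterns describe
$\psi(\MA(y))$ for many more $y$ than classical patterns do, but not for
all.

\begin{openproblem}
  Characterize the Cayley permutations $y$ such that $\psi(\MA(y))=F(M)$ for
  a finite set $M$ of mesh patterns.
\end{openproblem}

\end{document}
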